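\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Gram}{{\rm Gram}}
\newcommand{\vol}{{\rm vol}}

\title{\textbf{Riesz Kernels and Gram Spectrahedra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Riesz kernels are the base measures of hyperbolic exponential families.
We compute them for Hankel determinants of every size and every exponent.
This gives a formula for the volume of the Gram spectrahedron of a binary form.
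That volume is a polynomial in the roots when the degree is divisible by four,
and it is transcendental in degrees $6,10,14,\ldots$.
We also prove that a hyperbolic plane curve of degree $m$
has a nonnegative Riesz kernel for all exponents $\alpha\geq 2/m$.
\end{abstract}

\section{Introduction}

A Gram spectrahedron is the convex body that parametrizes the ways of writing
a polynomial as a sum of squares \cite{CPSV}. For a general positive polynomial of degree $2r$
in one variable, it has dimension $\binom{r}{2}$, and it has extreme points of all
ranks in the Pataki range \cite{Sch}. We shall see that its volume is
an $r$-fold integral over the segments that join conjugate roots.

This volume belongs to a one-parameter family of functions.
Micha{\l}ek, Sturmfels, Uhler and Zwiernik \cite{MSUZ} attached an exponential family
to each hyperbolic polynomial $f$. Its base measure is the {\em Riesz kernel} $q_\alpha$,
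the inverse Laplace transform of $f^{-\alpha}$. They conjectured that $q_\alpha\geq 0$ for large $\alpha$,
and they called for explicit formulas and holonomic systems for $q_\alpha$.
Wei \cite{Wei} proved the conjecture, for $\alpha\geq 4096d^2$ in $d$ variables.
Formulas remain scarce. The standard cases are symmetric cones \cite{SS} and
products of linear forms \cite{KMS}. Kozhasov, Micha{\l}ek and Sturmfels \cite[Section 4]{KMS}
asked for formulas in the case of linear spaces of symmetric matrices, where Riesz kernels
include volumes of spectrahedra. Our main result answers this for Hankel matrices,
the model featured in \cite[Section 7]{MSUZ}.
The closest work known to us on powers of the Hankel determinant is
Lin's computation of its Bernstein--Sato polynomial \cite{Lin}.

In Section \ref{sec:hankel} we review Riesz kernels and Hankel models.
In Section \ref{sec:pde} we derive a system of differential equations for $q_\alpha$.
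Written in terms of roots, these turn out to be the null-state equations of conformal field theory.
Section \ref{sec:contour} identifies the solution that is the Riesz kernel (Theorem \ref{thm:main}).

Section \ref{sec:gram} is devoted to volumes. For integers $\alpha\geq 2$ the kernel is a polynomial in the roots,
and the number of its linearly independent branches is the ML degree of the model
(Theorem \ref{thm:poly}). The results on Gram spectrahedra appear in Theorem \ref{thm:vol}.

In Section \ref{sec:curves} we turn to positivity for plane curves.
Theorem \ref{thm:curves} shows that the positivity threshold for a curve of degree $m$ is at most $2/m$.
This is optimal up to a factor of four. We do not determine the best exponent in
more than three variables. In particular, the conjecture of Scott and Sokal
\cite[Conjecture 1.11]{SS} on elementary symmetric polynomials is not settled here.

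The following example will accompany us through the paper.

\begin{example}\label{ex:quartic}
Let $g$ be a monic quartic with roots $z_j=a_j+iy_j$ and $\bar z_j$, where $y_j>0$ for $j=1,2$.
Its symmetric $3\times 3$ Gram matrices form a line, with the corner entry $t$ as coordinate.
Their determinant is $2(t-t_1)(t-t_2)(t-t_3)$, where
$$ t_1=a_1a_2-y_1y_2,\qquad t_2=a_1a_2+y_1y_2,\qquad t_3=\tfrac12(|z_1|^2+|z_2|^2) $$
come from the three factorizations of $g$ into two quadrics. The Gram spectrahedron is the segment $[t_1,t_2]$.
By (\ref{eq:wishart}) below, for $\alpha>1$ the Riesz kernel of the $3\times 3$ Hankel determinant is a positive constant times
\begin{equation}\label{eq:gauss}
(t_2-t_1)^{2\alpha-3}\,(t_3-t_1)^{\alpha-2}\cdot
{}_2F_1\Bigl(2-\alpha,\,\alpha-1;\,2\alpha-2;\,\frac{t_2-t_1}{t_3-t_1}\Bigr).
\end{equation}
For $\alpha=\frac32,\frac52,\ldots$ this is an elliptic integral. For $\alpha=2,3$ we find polynomials:
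$$ q_2(g)\,=\,\frac{y_1y_2}{\pi^2},\qquad
q_3(g)\,=\,\frac{2}{9\pi^2}\,y_1^3y_2^3\,\bigl((a_1-a_2)^2+y_1^2+y_2^2\bigr). $$
Permuting the four roots in either polynomial yields a vector space of dimension two.
This is the ML degree of the model.
\hfill$\diamondsuit$
\end{example}

\section{Hankel Models and their Riesz Kernels}\label{sec:hankel}

Let $f$ be a complete hyperbolic polynomial of degree $m$ on $\R^d$, positive on its
hyperbolicity cone $C$, and let $K=C^\vee$. The following facts go back to G{\aa}rding \cite{Gar};
see also \cite[Section 4]{ABG}.

\begin{theorem}\label{thm:garding}
For each $\alpha\in\C$ there is a unique tempered distribution $q_\alpha$, supported on $K$,
whose Laplace transform is $f^{-\alpha}$. For any $\theta\in C$ we have
\begin{equation}\label{eq:inverse}
q_\alpha(\sigma)\,=\,(2\pi)^{-d}\int_{\R^d}f(\theta+i\eta)^{-\alpha}\exp(\langle\theta+i\eta,\sigma\rangle)\,\dd\eta
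\end{equation}
in the sense of distributions. This is entire in $\alpha$, homogeneous of degree $m\alpha-d$,
and it satisfies $f(\partial)q_\alpha=q_{\alpha-1}$. For $\alpha>d$ it is a continuous function on $\R^d$.
\end{theorem}

Until the end of Section \ref{sec:gram} we fix $r\geq 1$ and set $m=r+1$ and $d=2r+1$.
We view $\theta\in\R^d$ as the linear functional on $\R[x]_{\leq 2r}$ with $\theta(x^k)=\theta_k$.
Our hyperbolic polynomial is the {\em Hankel determinant}
$$ D(\theta)\,=\,\det(\theta_{k+l})_{0\leq k,l\leq r}. $$
Here $C$ is the cone of positive definite Hankel matrices, and $K$ is the cone of
nonnegative polynomials $g=\sum g_kx^k$ of degree at most $2r$.
We write $\delta_x$ for evaluation at $x$, and $\delta_\infty(g)=g_{2r}$.
With $\Delta(x)=\prod_{j<l}(x_l-x_j)$, Vandermonde's formula gives
\begin{equation}\label{eq:vander}
D\Bigl(\sum_{j=0}^r w_j\delta_{x_j}\Bigr)=w_0\cdots w_r\,\Delta(x)^2,\qquad
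D\Bigl(\mu\delta_\infty+\lambda\sum_{j=1}^r\delta_{a_j}\Bigr)=\mu\lambda^r\Delta(a)^2 .
\end{equation}

The {\em Gram spectrahedron} $\Gram(g)$ consists of the positive semidefinite
real symmetric matrices $\sigma=(\sigma_{kl})_{0\leq k,l\leq r}$ with $\sum\sigma_{kl}x^{k+l}=g$.
We normalize Lebesgue measure on these fibers by
$\prod_{k\leq l}\dd\sigma_{kl}=\dd\vol\cdot\dd g_0\cdots\dd g_{2r}$.
Restricting the Wishart integral \cite[Proposition 3.8]{MSUZ} to Hankel matrices, we obtain, for $\alpha>r/2$,
\begin{equation}\label{eq:wishart}
q_\alpha(g)\,=\,\frac{1}{\Gamma_m(\alpha)}\int_{\Gram(g)}\det(\sigma)^{\alpha-\frac r2-1}\,\dd\vol,
\end{equation}
where $\Gamma_m(\alpha)=\pi^{r(r+1)/4}\prod_{j=0}^r\Gamma(\alpha-j/2)$.

By homogeneity, it suffices to study $q_\alpha$ on monic polynomials. Let $U\subset K$ be the set of
monic polynomials with $2r$ distinct non-real roots. It is connected. We denote the roots by
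$$ z_j=a_j+iy_j\quad\hbox{and}\quad z_{r+j}=a_j-iy_j,\qquad\hbox{with } y_j>0\hbox{ for } j=1,\ldots,r. $$
The operators $\partial_k=\partial/\partial z_k$, for $k=1,\ldots,2r$, are the Wirtinger derivatives.
Throughout, we abbreviate $\beta=2-\alpha$.

\section{Differential Equations}\label{sec:pde}

For $g,u\in\R[x]_{\leq 2r}$, the symmetric {\em B\'ezout matrix} $(B_{kl}(g,u))$ is defined by
$$ \frac{g(x)u(\tilde x)-u(x)g(\tilde x)}{x-\tilde x}\,=\,\sum_{k,l}B_{kl}(g,u)\,x^k\tilde x^l. $$
These matrices supply second-order equations for the Riesz kernel, for every size $m$.

\begin{theorem}\label{thm:bezout}
For all $\alpha\in\C$ and $u\in\R[x]_{\leq 2r}$, the distribution $q_\alpha$ satisfies
\begin{equation}\label{eq:bezout}
\sum_{k,l}B_{kl}(g,u)\,\frac{\partial^2q_\alpha}{\partial g_k\partial g_l}\,=\,\beta\cdot\partial_{u'}q_\alpha ,
\end{equation}
where $\partial_{u'}$ is the derivative in the direction of the polynomial $u'$.
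\end{theorem}

\begin{proof}
Define a quadratic vector field $V$ on $\theta$-space by $V(\theta)(g)=\sum B_{kl}(g,u)\theta_k\theta_l$.
We claim that
\begin{equation}\label{eq:V}
V\log D\,=\,-\theta(u')\qquad\hbox{and}\qquad{\rm div}\,V\,=\,-2\,\theta(u').
\end{equation}
The points $\theta=\sum_{j=0}^rw_j\delta_{x_j}$ with distinct $x_j$ are Zariski dense. At such a point,
$$ V(\theta)(g)\,=\,\sum_jw_j^2\,(g'u-u'g)(x_j)\,+\,2\sum_{j\neq l}w_jw_l\frac{g(x_j)u(x_l)}{x_j-x_l}. $$
Hence $V$ is induced by the motion
$$ \dot x_j=w_ju(x_j),\qquad\frac{\dot w_j}{w_j}=-w_ju'(x_j)+2\sum_{l\neq j}\frac{w_lu(x_l)}{x_j-x_l}. $$
From (\ref{eq:vander}) we get
$V\log D=-\theta(u')+2\sum_{j\neq l}\bigl(w_ju(x_j)+w_lu(x_l)\bigr)/(x_j-x_l)$.
The last sum vanishes by antisymmetry.
Next, ${\rm div}\,V=2\sum_{k,l}B_{kl}(x^k,u)\theta_l$. For $u=x^n$, the entry $B_{kl}(x^k,x^n)$
equals $-1$ if $k<n$ and $l=n-1$, and it is zero otherwise. So ${\rm div}\,V=-2n\theta_{n-1}$.
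This proves (\ref{eq:V}). It follows that
$$ {\rm div}\bigl(D^{-\alpha}e^{\theta(g)}\,V\bigr)\,=\,
\Bigl(\sum_{k,l}B_{kl}(g,u)\theta_k\theta_l-\beta\,\theta(u')\Bigr)D^{-\alpha}e^{\theta(g)}. $$
Pair this identity with a test function in $g$. Both sides then decay rapidly
along the contour in (\ref{eq:inverse}). Integration over that contour yields (\ref{eq:bezout}).
\end{proof}

\begin{corollary}\label{cor:roots}
On the set $U$, the Riesz kernel $q=q_\alpha$ satisfies
\begin{equation}\label{eq:E}
E_k\,q\,:=\,\partial_k^2q\,+\,\beta\sum_{l\neq k}\frac{\partial_kq-\partial_lq}{z_k-z_l}\,=\,0
\qquad\hbox{for}\,\,k=1,\ldots,2r.
\end{equation}
\end{corollary}

\begin{proof}
Equation (\ref{eq:bezout}) is linear in $u$, so $u$ may be complex and depend smoothly on $g$.
Take $u=u_k=g/(x-z_k)$. Its B\'ezoutian with $g$ is $u_k(x)u_k(\tilde x)$.
Since $\partial_kg=-u_k$ and $\partial_k^2g=0$, the left side of (\ref{eq:bezout}) is $\partial_k^2q$.
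On the right side we use $u_k'=\sum_{l\neq k}(u_k-u_l)/(z_k-z_l)$.
\end{proof}

\begin{remark}
The vector fields $V$ are Hamiltonian for the Atiyah--Hitchin bracket on rational functions; see \cite{FG}.
For $\beta\neq 0$, the substitution $q=\Delta(z)^{-\beta/2}Z$ turns (\ref{eq:E}) into the null-state equations of
Belavin, Polyakov and Zamolodchikov. These govern multiple Schramm--Loewner evolutions
with $\kappa=4/\beta$; see \cite{Dub,FK}. We shall not need any results from that theory.
\end{remark}

We now regard $z_1,\ldots,z_{2r}$, and hence also the $a_j$ and $y_j$, as independent complex variables.
The hyperplanes $\{z_k=z_l\}$ are called the {\em diagonals}.

\begin{lemma}\label{lem:local}
Every distributional solution of (\ref{eq:E}) on $U$ is real analytic, and it continues holomorphically
along every path in $\C^{2r}$ that avoids the diagonals.
Suppose $\alpha\notin\frac12+\Z$, fix a point that lies on exactly one diagonal $\{z_k=z_l\}$,
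and write $z_k=a+iy$ and $z_l=a-iy$. Near that point, every holomorphic solution has the form
\begin{equation}\label{eq:frob}
h_0\,+\,y^{2\alpha-3}h_1 ,
\end{equation}
where $h_0,h_1$ are holomorphic and even in $y$. If $h_0$ vanishes on $\{y=0\}$ then $h_0=0$.
\end{lemma}

\begin{proof}
For $I\subseteq\{1,\ldots,2r\}$ let $Y_I=(\prod_{k\in I}\partial_k)q$.
By (\ref{eq:E}) and induction, every derivative of $q$ of order $n$ is a combination $\sum_{|I|\leq n}c_IY_I$,
where $c_I$ is a form of degree $n-|I|$ in the quantities $1/(z_k-z_l)$.
Thus the vector $Y=(Y_I)$ satisfies linear equations $\partial_kY=M_kY$, for all $k$, whose coefficients are
holomorphic off the diagonals. This gives the first assertion. It also shows that the
germs of solutions at a point form a space of dimension at most $4^r$.

Near our point on the diagonal, the vector $\tilde Y=(y^{|I|}Y_I)$ satisfies $y\,\partial_y\tilde Y=M\tilde Y$
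with $M$ holomorphic. So solutions grow at most like a power of $1/|y|$.
The system (\ref{eq:E}) is symmetric in the roots, so the continuation $T$ along $y\mapsto e^{i\pi}y$
acts on its solutions. A nonzero solution $q$ in the generalized eigenspace for $e^{i\pi\gamma}$
is $y^\gamma$ times a polynomial in $\log y$, whose coefficients are even Laurent series in $y$ with finite principal part.

The operator $E_k$ equals $-\frac14(\partial_y^2+2\beta y^{-1}\partial_y)$ plus terms that lower the order in $y$ by at most one.
Hence the lowest term of $q$ is killed by $\partial_y^2+2\beta y^{-1}\partial_y$. It is therefore a multiple of $1$ or of $y^{2\alpha-3}$.
These two exponents give different eigenvalues of $T$, because $\alpha\notin\frac12+\Z$.
So all nonzero solutions in one generalized eigenspace have the same order in $y$.
The solution $(T-e^{i\pi\gamma})q$ has higher order than $q$, and hence it is zero.
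Thus no logarithms occur, and the remaining assertions follow.
\end{proof}

\section{Contour Integrals}\label{sec:contour}

We now come to our formula. It covers a dense subset of $U$, and it determines $q_\alpha$ on all of $U$ by analyticity.

\begin{theorem}\label{thm:main}
Let $g\in U$ have roots $a_j\pm iy_j$ with $a_1<\cdots<a_r$, and set $x_j=a_j+it_j$.
For ${\rm Re}\,\alpha>1$, the Riesz kernel of the Hankel determinant equals
\begin{equation}\label{eq:main}
q_\alpha(g)\,=\,\frac{1}{\Gamma(\alpha)\bigl(2\pi\,\Gamma(\alpha-1)\bigr)^r}
\int_{-y_1}^{y_1}\!\!\cdots\int_{-y_r}^{y_r}
\left(\frac{g(x_1)\cdots g(x_r)}{\Delta(x)^2}\right)^{\!\alpha-2}\dd t .
\end{equation}
The power is defined by continuation from $t=0$, where its base is positive.
The right side is entire in $\alpha$, and with that interpretation (\ref{eq:main}) holds for all $\alpha\in\C$.
\end{theorem}

Integrals of this kind were introduced by Dotsenko and Fateev \cite{DF}.
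That they solve (\ref{eq:E}) is well known \cite{Dub,Kan}, and we recall the short argument below.
Our task is to single out the Riesz kernel among all solutions. We do this
near a perfect square $\prod_j(x-a_j)^2$ in the boundary of $K$.

\begin{definition}
Fix real numbers $a_1^0<\cdots<a_r^0$. A solution of (\ref{eq:E}) is {\em pure} if it equals
$(y_1\cdots y_r)^{2\alpha-3}\,h(a,y)$, where $h$ is holomorphic near $(a^0,0)$.
Its {\em leading coefficient} is $h(a,0)$.
\end{definition}

\begin{lemma}\label{lem:unique}
Suppose $2\alpha-3\notin\{0,-1,-2,\ldots\}$. The leading coefficient of a pure solution
is $A\cdot\Delta(a)^{2\alpha-4}$ for a constant $A$, and this constant determines the solution.
\end{lemma}

\begin{proof}
We grade by total degree in $y_1,\ldots,y_r$. The part of $E_j$ of degree $-2$ is
$-\frac14(\partial_{y_j}^2+2\beta y_j^{-1}\partial_{y_j})$. It sends $y_j^{2\alpha-3+n}$ to
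$-\frac14n(n+2\alpha-3)\,y_j^{2\alpha-5+n}$, which is nonzero for $n\geq 1$.
So the lowest homogeneous part of $h$ involves none of the $y_j$. Thus $h(a,0)=0$ implies $h=0$.

In $E_j-E_{r+j}$ the part of degree $-2$ cancels. The part of degree $-1$ is
$$ -i\Bigl(\partial_{a_j}+\sum_{l\neq j}\frac{2\beta}{a_j-a_l}\Bigr)\partial_{y_j}. $$
Since $2\alpha-3\neq 0$, the operator in parentheses kills $h(a,0)$, for each $j$.
Hence $\Delta(a)^{2\beta}h(a,0)$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $J_\alpha$ denote the right side of (\ref{eq:main}). The substitution $t_j=y_j\tau_j$ gives
\begin{equation}\label{eq:tau}
J_\alpha\,=\,\frac{(y_1\cdots y_r)^{2\alpha-3}}{\Gamma(\alpha)(2\pi)^r}\int_{[-1,1]^r}
\Delta(x)^{2\beta}\prod_{j\neq l}\bigl((x_j-a_l)^2+y_l^2\bigr)^{-\beta}
\prod_j\frac{(1-\tau_j^2)^{\alpha-2}}{\Gamma(\alpha-1)}\,\dd\tau .
\end{equation}
Each factor in the last product is a distribution that is entire in $\alpha$, of total mass
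$\sqrt\pi/\Gamma(\alpha-\frac12)$. The other factors are analytic in $(a,y,\tau)$, also at $y=0$,
because the $a_j$ are distinct. So $J_\alpha$ is entire in $\alpha$.

To see that $J_\alpha$ solves (\ref{eq:E}), put $\Phi=\Delta(x)^{2\beta}\prod_jg(x_j)^{-\beta}$
and $v_j=1/(x_j-z_k)$. Then
$$ E_k\Phi\,=\,\beta\,\Phi\cdot\Bigl(\sum_jv_j^2+\beta\bigl(\sum_jv_j\bigr)^2
+\beta\sum_j\sum_{l\neq k}\frac{v_j}{x_j-z_l}\Bigr)
\,=\,-\beta\sum_j\frac{\partial(v_j\Phi)}{\partial x_j}. $$
The second equality uses $(v_j-v_{j'})/(x_j-x_{j'})=-v_jv_{j'}$.
For ${\rm Re}\,\alpha>4$ we may differentiate twice under the integral sign, and the endpoints contribute nothing.
Hence $E_kJ_\alpha=0$ for these $\alpha$, and therefore for all $\alpha$. By (\ref{eq:tau}), $J_\alpha$ is a pure solution, with constant
\begin{equation}\label{eq:A}
A\,=\,\Gamma(\alpha)^{-1}\bigl(2\sqrt\pi\,\Gamma(\alpha-\tfrac12)\bigr)^{-r}.
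\end{equation}

Now let $\alpha>d$ be real and $\alpha\notin\frac12+\Z$. We show that $q_\alpha$ is pure.
Consider real points near $(a^0,0)$ where $y_j=0$ and all other $y_l$ are positive.
They lie in $\partial K$, where $q_\alpha$ vanishes because it is continuous and supported on $K$.
In the decomposition (\ref{eq:frob}), the function $h_0$ thus vanishes on $\{y_j=0\}$, and so $h_0=0$.
This holds for every $j$. Consequently, $q_\alpha/(y_1\cdots y_r)^{2\alpha-3}$ is single-valued on a polydisc
with the hyperplanes $\{y_j=0\}$ removed, and its Laurent series has no negative powers of any $y_j$.
So $q_\alpha$ is pure.

It remains to find its constant $A$. Evaluate the Laplace transform of $q_\alpha$ at
$\theta=\mu\delta_\infty+\lambda\sum_j\delta_{a_j}$, use (\ref{eq:vander}), and invert the transform in $\mu$. This gives
\begin{equation}\label{eq:laplace}
\int_{g\ {\rm monic}}\exp\Bigl(-\lambda\sum_jg(a_j)\Bigr)\,q_\alpha(g)\,\dd g
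\,=\,\frac{\lambda^{-r\alpha}\,\Delta(a)^{-2\alpha}}{\Gamma(\alpha)}.
\end{equation}
On monic $g\in K$, the function $\sum_jg(a_j)$ vanishes only at $\prod_j(x-a_j)^2$.
It grows linearly with $|g|$, because $\theta\in C$, while $q_\alpha$ grows at most polynomially.
We may thus apply Laplace's method as $\lambda\to\infty$.
Near the minimum, write $g=\prod_j((x-b_j)^2+\epsilon_j)$ with $\epsilon_j\geq 0$. To leading order,
$$ \dd g=2^r\Delta(a)^4\,\dd b\,\dd\epsilon,\quad
g(a_j)=c_j\bigl((a_j-b_j)^2+\epsilon_j\bigr),\quad
q_\alpha=A\,\Delta(a)^{2\alpha-4}\prod_j\epsilon_j^{\alpha-3/2}, $$
where $c_j=\prod_{l\neq j}(a_j-a_l)^2$ and $\prod_jc_j=\Delta(a)^4$.
So the left side of (\ref{eq:laplace}) equals
$$ \bigl(A+o(1)\bigr)\bigl(2\sqrt\pi\,\Gamma(\alpha-\tfrac12)\bigr)^r\lambda^{-r\alpha}\Delta(a)^{-2\alpha}. $$
This shows that $A$ is given by (\ref{eq:A}). By Lemma \ref{lem:unique}, we have $q_\alpha=J_\alpha$ for small $y$.
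By analyticity this holds on the whole region $a_1<\cdots<a_r$.
Both sides are entire in $\alpha$ as distributions on that region, so they agree for all $\alpha$.
\end{proof}

At special exponents the formula simplifies for all sizes at once.

\begin{example}\label{ex:special}
For $\alpha=2$ the integrand in (\ref{eq:main}) is $1$. Hence the first formula in Example \ref{ex:quartic} extends to
$$ q_2(g)\,=\,\pi^{-r}\,y_1y_2\cdots y_r. $$
For $\alpha=\frac32$ the integrand is $\Delta(x)/\prod_j\sqrt{g(x_j)}$. Up to a constant, the kernel is then the
determinant of the $r\times r$ matrix of hyperelliptic integrals $\int_{\bar z_j}^{z_j}x^{l-1}\dd x/\sqrt{g(x)}$.
\hfill$\diamondsuit$
\end{example}

\begin{example}
Write $S_k=\sum_{l\neq k}(z_k-z_l)^{-1}$ and $T_k=\sum_{l\neq k}(z_k-z_l)^{-2}$.
The identity $\sum_{l\neq k}(S_k-S_l)/(z_k-z_l)=(S_k^2+3T_k)/2$ implies
$$ E_k\,\Delta(z)^\gamma\,=\,\gamma\,\Delta(z)^\gamma\bigl((\gamma+\tfrac12\beta)S_k^2+(\tfrac32\beta-1)T_k\bigr). $$
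This vanishes for $\beta=\frac23$ and $\gamma=-\frac13$, and that solution is pure.
By Lemma \ref{lem:unique} and (\ref{eq:A}), the kernel for $\alpha=\frac43$ is a power of the discriminant:
$$ q_{4/3}(g)\,=\,\frac{|{\rm disc}(g)|^{-1/6}}{\Gamma(\frac43)\bigl(2^{2/3}\sqrt\pi\,\Gamma(\frac56)\bigr)^r}
\qquad\hbox{for}\,\,g\in U.\eqno\diamondsuit $$
\end{example}

\section{Volumes of Gram Spectrahedra}\label{sec:gram}

The ML degree of the Hankel model is the Catalan number $\frac{1}{r+1}\binom{2r}{r}$,
by \cite[Proposition 7.4]{MSUZ}. The Riesz kernel remembers this number.
The next result is akin to the polynomial solutions of the Knizhnik--Zamolodchikov
equations found by Felder and Veselov \cite{FV}.

\begin{theorem}\label{thm:poly}
Let $\alpha\geq 2$ be an integer. On $U$, the Riesz kernel $q_\alpha$ is a homogeneous polynomial
of degree $r+(\alpha-2)r(r+1)$ in the roots $z_1,\ldots,z_{2r}$.
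Its images under permutations of the roots span the irreducible $S_{2r}$-module of shape $(r,r)$.
The dimension of that module is the ML degree.
\end{theorem}

\begin{proof}
Here $2\alpha-3$ is a positive odd integer. By (\ref{eq:frob}), every branch of $q_\alpha$ is holomorphic at
the points that lie on exactly one diagonal. The complement of the remaining points of the diagonals is simply connected,
since they form a set of complex codimension two. Hence $q_\alpha$ extends to an entire function on $\C^{2r}$.
By (\ref{eq:main}) it is homogeneous of the stated degree, so it is a polynomial.

Let $M_\alpha$ be the $S_{2r}$-module generated by $q_\alpha$. It consists of polynomial solutions of (\ref{eq:E}).
Call an element {\em odd} if it changes sign under each transposition $(j,r+j)$.
By Lemma \ref{lem:local}, an element of $M_\alpha$ is odd if and only if it is pure.
By Lemma \ref{lem:unique}, the odd elements are the multiples of $q_\alpha$.
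The generator $q_\alpha$ has a nonzero odd component in each summand of a decomposition of $M_\alpha$ into irreducibles.
Hence $M_\alpha$ is irreducible.

The operator $D(\partial)$ is defined in terms of the coefficients of $g$, so it commutes with permuting the roots.
Applied to homogeneous extensions, it maps $M_\alpha$ onto $M_{\alpha-1}$ for $\alpha\geq 3$. Thus $M_\alpha\simeq M_2$.
By Example \ref{ex:special}, $M_2$ is generated by the Specht polynomial $\prod_j(z_j-z_{r+j})$ of shape $(r,r)$.
Its dimension is $\frac{1}{r+1}\binom{2r}{r}$.
\end{proof}

We now specialize to $\alpha=\frac r2+1$, where (\ref{eq:wishart}) is a volume.

\begin{theorem}\label{thm:vol}
For $g$ as in Theorem \ref{thm:main}, the Gram spectrahedron has volume
\begin{equation}\label{eq:vol}
\vol(\Gram(g))\,=\,\frac{\pi^{r(r+1)/4}\prod_{j=2}^{r+1}\Gamma(j/2)}{\bigl(2\pi\,\Gamma(r/2)\bigr)^r}
\int_{-y_1}^{y_1}\!\!\cdots\int_{-y_r}^{y_r}
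\left(\frac{g(x_1)\cdots g(x_r)}{\Delta(x)^2}\right)^{\!\frac r2-1}\dd t.
\end{equation}
If $r$ is even then, on all positive monic $g$ of degree $2r$, the volume is a
polynomial of degree $r^2(r-1)/2$ in the real and imaginary parts of the roots.
If $r\geq 3$ is odd then the volume is not an algebraic function on any open set.
\end{theorem}

\begin{proof}
Formula (\ref{eq:vol}) follows from (\ref{eq:wishart}) and (\ref{eq:main}).
For even $r$, Theorem \ref{thm:poly} gives the claim on $U$. It extends to all positive $g$ because the volume
is continuous on the interior of $K$, by the Brunn--Minkowski inequality.

Let $r\geq 3$ be odd and $\alpha=\frac r2+1$. Suppose $q_\alpha$ is algebraic on an open set.
Then it is algebraic on the connected set $U$. So the holomorphic function $h=q_\alpha/(y_1\cdots y_r)^{2\alpha-3}$
is algebraic, and so is its restriction to $y_3=\cdots=y_r=0$.
On that subspace, the factors $(x_j-a_l)^{\pm2\beta}$ with $j\leq 2<l$ cancel in (\ref{eq:tau}).
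What remains is the function $h$ for the quartic with roots $z_1,\bar z_1,z_2,\bar z_2$ and the same $\alpha$,
times a nonzero algebraic function.
By (\ref{eq:gauss}), the function ${}_2F_1(2-\alpha,\alpha-1;2\alpha-2;\xi)$ would be algebraic.
However, its exponent difference $2\alpha-3$ at $\xi=1$ is an integer, while $2-\alpha$ and $\alpha-1$ are not.
Such a function has a logarithmic singularity at $\xi=1$ \cite[15.3.11]{AS}. This is a contradiction.
\end{proof}

\begin{example}
For $r=3$, the Gram spectrahedron of a sextic is a three-dimensional body bounded by a Kummer surface \cite{CPSV}. Its volume is
$$ \frac{1}{2\pi}\int_{-y_1}^{y_1}\int_{-y_2}^{y_2}\int_{-y_3}^{y_3}
\frac{\sqrt{g(x_1)g(x_2)g(x_3)}}{(x_2-x_1)(x_3-x_1)(x_3-x_2)}\,\dd t. $$
For $r=4$, the six-dimensional volume is a polynomial of degree $24$ in the roots.
\hfill$\diamondsuit$
\end{example}

\begin{remark}
The complex Wishart integral shows that $q_{r+1}(g)$ is a constant times the volume of the
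spectrahedron of {\em Hermitian} Gram matrices of $g$. By Theorem \ref{thm:poly}, that volume is a polynomial
in the roots for every $r$. For $r=2$ it is proportional to $q_3$ in Example \ref{ex:quartic}.
\end{remark}

\section{Plane Curves}\label{sec:curves}

In this section $f$ is a complete hyperbolic polynomial of degree $m$ in three variables.
By the Helton--Vinnikov theorem \cite{HV,LPR}, in suitable coordinates
$f(\theta)=\det(\theta_0I+\theta_1A_1+\theta_2A_2)$, where $A_1,A_2$ are real symmetric $m\times m$ matrices
and $(1,0,0)\in C$. The Wishart distribution gives $q_\alpha\geq 0$ when $2\alpha$ is a positive integer
or $\alpha>(m-1)/2$. In fact, the threshold tends to zero as the degree grows.

\begin{theorem}\label{thm:curves}
The Riesz kernel $q_\alpha$ of $f$ is a nonnegative measure for all $\alpha\geq 2/m$.
\end{theorem}

Unless $f$ is a product of linear forms, nonnegativity fails for $0<\alpha<\frac{1}{2(m-1)}$, by \cite[Theorem 1.2]{Wei}.
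So our bound is within a factor of four of the threshold for every such curve.

The essential input is Hein\"avaara's theorem on tracial joint spectral measures \cite{Hei}.
We use the following case. For any Hermitian matrices $A_1,A_2$ there is a positive measure $\mu$ on $\R^2$ such that
\begin{equation}\label{eq:hei}
{\rm tr}\,(y_1A_1+y_2A_2)^n\,=\,n(n+1)\int\langle y,v\rangle^n\,\mu(\dd v)
\qquad\hbox{for all $n\geq 2$ and $y\in\R^2$}.
\end{equation}
What we add is a passage from affine planes back to the cone.

\begin{proof}[Proof of Theorem \ref{thm:curves}]
The even moments in (\ref{eq:hei}) show that $\mu$ has compact support. Summing the logarithmic series, we obtain
$$ -\log f(1,iy)+i\,{\rm tr}(y_1A_1+y_2A_2)\,=\,
\int\!\!\int_0^\infty\bigl(e^{-is\langle y,v\rangle}-1+is\langle y,v\rangle\bigr)\,se^{-s}\,\dd s\,\mu(\dd v). $$
This holds for small $y$, and hence for all $y\in\R^2$ by analyticity. It is a L\'evy--Khintchine formula.
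So $y\mapsto f(1,iy)^{-\alpha}$ is a characteristic function for every $\alpha>0$.
Replacing $A_j$ by $A_j-\sigma_jI$, we see that the same holds for
$$ \varphi_\sigma(y)\,=\,f\bigl(1-i\langle\sigma,y\rangle,\,iy\bigr)^{-\alpha},\qquad\sigma\in\R^2 . $$

Suppose $N=m\alpha>2$. The distribution $q_\alpha$ is homogeneous of degree $N-3$ and supported on $K$.
Hence there is a compactly supported distribution $u$ on $\R^2$ with
\begin{equation}\label{eq:u}
\langle q_\alpha,\psi\rangle\,=\,\int_0^\infty t^{N-1}\,\bigl\langle u(v),\,\psi(t,tv)\bigr\rangle\,\dd t .
\end{equation}
Indeed, this holds away from the origin, and no nonzero distribution supported at the origin has degree $N-3$. In particular,
$$ \varphi_\sigma(y)\,=\,\int_0^\infty t^{N-1}e^{-t}\,\bigl\langle u(v),\,e^{-it\langle y,v-\sigma\rangle}\bigr\rangle\,\dd t. $$
Let $\chi\geq 0$ be a test function on $\R^2$, and let $\gamma_s$ be the centered Gaussian density with covariance $sI$.
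A characteristic function has nonnegative integral against a centered Gaussian. Therefore
$$ 0\,\leq\,\frac{1}{4\pi^2}\iint\chi(\sigma)\,\varphi_\sigma(y)\,e^{-\epsilon|y|^2/2}\,\dd y\,\dd\sigma
\,=\,\int_0^\infty t^{N-3}e^{-t}\,\langle u,\chi*\gamma_{\epsilon/t^2}\rangle\,\dd t . $$
Each derivative of $\chi*\gamma_s$ is bounded uniformly in $s>0$. Since $N>2$, dominated convergence applies as $\epsilon\to0$,
and we get $\Gamma(N-2)\langle u,\chi\rangle\geq 0$. So $u\geq 0$, and $q_\alpha\geq 0$ by (\ref{eq:u}).
The case $N=2$ follows by continuity in $\alpha$.
\end{proof}

We end with a question that complements \cite[Problem 7.5]{MSUZ}.

\begin{problem}
Find an analogue of Theorem \ref{thm:bezout} for Hankel matrices of forms in three or more variables,
and use it to compute the volume of the Gram spectrahedron of a ternary quartic.
\end{problem}

\end{document}
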